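\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newenvironment{proof}
{\noindent{\em Proof:\ }}{\hfill$\Box$\medskip}
\newenvironment{proofof}[1]
{\medskip\noindent{\em Proof of {#1}:\ }}{\hfill$\Box$\medskip}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\newcommand\dist{\partial}

\begin{document}
\title{\bf A short proof of the classification of almost-bipartite
$Q$-polynomial distance-regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lang and Terwilliger showed that the polygons, folded cubes and Odd graphs are
the only almost-bipartite $Q$-polynomial distance-regular graphs of diameter at
least four, and they described the possible parameters in diameter three.
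We derive their theorem from the balanced set condition by one double count and
the fact that a nonzero algebraic integer has a conjugate of modulus at least one.
\end{abstract}

\section{Introduction}

This note gives a short proof of the following result of Lang and Terwilliger
\cite[Theorem 1.1]{LT}.

\begin{theorem}\label{thm:main}
An almost-bipartite distance-regular graph $\Gamma$ of diameter $D\ge3$ is
$Q$-polynomial exactly when it satisfies one or more of the following.
\begin{enumerate}
\item\label{i:gon} It is a cycle of length $2D+1$.
\item\label{i:cube} It is a folded $(2D+1)$-cube.
\item\label{i:odd} It is the Odd graph whose vertices are the $D$-subsets of a
$(2D+1)$-set.
\item\label{i:three} Its diameter is $3$, and for some complex $\beta$ and $\mu$,
\begin{align*}
k&=1+(\beta^2-1)\bigl(\beta(\beta+2)-(\beta+1)\mu\bigr),\\
c_2&=\mu,\\
c_3&=-(\beta+1)\bigl(\beta^2+\beta-1-(\beta+1)\mu\bigr).
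\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}\rm
The only earlier proof we know is the one in \cite{LT}; the later accounts
\cite{DKT,Mik} quote it. That proof relies on
the $(q,s)$-parametrization and the irreducible modules of the subconstituent
algebra, with their multiplicities \cite{CMT}; on Lang's theory of AO eigenvalues
\cite{Lang}; on an integrality theorem for eigenvalues \cite{BI}; and on the
characterization and classification of $2$-homogeneous bipartite graphs
\cite{Cur,Nom}. We use none of these. Beyond basic theory we quote only the three
textbook facts in Lemma~\ref{l:known}. They concern a lower bound on $c_3$ and the
graphs (\ref{i:gon})--(\ref{i:odd}) themselves.
\end{remark}

\begin{remark}\rm
Two ideas come from \cite{LT}: to use the eigenvalue $\eta$ of the local graph in
Lemma~\ref{l:local}, and to get a contradiction from the smallness of
$\eta+\beta^2-1$. The balanced set condition is due to Terwilliger \cite{Ter95},
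and so is the device of reading a local eigenvalue off a singular Gram matrix
(see \cite[Section 4.4]{BCN}). The recurrence in Lemma~\ref{l:diff} goes back to
Leonard \cite{Leo}; for the present graphs see \cite{CMT,Lang}.

We save work in two places. First, $\eta$ comes from an explicit linear dependency,
akin to the symmetric balanced set dependencies of \cite{Ter95,NT}, so no module or
multiplicity is needed. Second, an arithmetic-geometric mean inequality bounds all
conjugates of $\beta$ at once, so we need neither rationality of the eigenvalues nor
uniqueness of the $Q$-polynomial structure.
\end{remark}

\section{Preliminaries}

We follow the notation of \cite{BCN}. Throughout, $\Gamma$ is a distance-regular
graph with diameter $D\ge3$, valency $k$, distance function $\dist$, and
intersection numbers $a_i,b_i,c_i$, where $c_0=b_D=0$. We put $\mu=c_2$. We write
$\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and $k_i$ for its
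size; also $\Gamma(x)=\Gamma_1(x)$. Recall that $c_1\le\dots\le c_D$ and
$k_ib_i=k_{i+1}c_{i+1}$.

We always take $\Gamma$ to be {\em almost-bipartite}: $a_i=0$ for $i<D$, and
$a_D\ne0$. Thus $b_i=k-c_i$ for $i<D$. Along an edge, the distance from a vertex $x$
changes by exactly one unless the edge lies in $\Gamma_D(x)$. Hence every closed walk
of odd length has length at least $2D+1$.

Let $A_0,\dots,A_D$ be the distance matrices, and let $A=A_1$. Let $E$ be the
primitive idempotent for an eigenvalue $\theta$ of $A$, and let $\hat y$ be column
$y$ of $E$, scaled to length one. Then
\[
\sum_{z\in\Gamma(y)}\hat z=\theta\hat y,\qquad
\langle\hat y,\hat z\rangle=\sigma_{\dist(y,z)},
\]
where $\sigma_0=1,\sigma_1,\dots,\sigma_D$ are the {\em cosines} of $\theta$. They
satisfy
\begin{equation}\label{e:cos}
(k-\theta)\sigma_i=b_i(\sigma_i-\sigma_{i+1})-c_i(\sigma_{i-1}-\sigma_i)
\qquad(0\le i\le D).
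\end{equation}
Conversely, if (\ref{e:cos}) has a nonzero solution for some complex $\theta$, then
$\theta$ is an eigenvalue and the solution is a multiple of its cosine sequence
\cite[Section 4.1]{BCN}.

Call $\theta$ a {\em $Q$-polynomial eigenvalue} if the primitive idempotents can be
listed as $E_0,E_1=E,E_2,\dots,E_D$ so that $E_j=\sum_iq_j(\sigma_i)A_i$ for real
polynomials $q_j$ of degree $j$. The graph is {\em $Q$-polynomial} if it has such an
eigenvalue. In that case the $\sigma_i$ are distinct, because the $E_j$ are linearly
independent. Moreover, for a vertex $x$, the diagonal matrix $A^*$ with entries
$A^*_{ww}=\langle\hat x,\hat w\rangle$ satisfies
\begin{equation}\label{e:tri}
E_iA^*E_j=0\qquad(|i-j|>1).
\end{equation}
This is the usual vanishing of Krein parameters \cite[Lemma 3.2]{Ter92}.

\begin{lemma}\label{l:known}
The following hold.
\begin{enumerate}
\item[\rm(a)] {\rm\cite[Theorem 5.4.1]{BCN}} If $D\ge4$ and $\mu>1$, then
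$c_3\ge3\mu/2$.
\item[\rm(b)] {\rm\cite{Moon}, \cite[Sections 9.1D, 9.2D]{BCN}} If $k=D+1$ and
$c_i=\lceil i/2\rceil$ for $1\le i\le D$, then $\Gamma$ is the Odd graph. If
$k=2D+1$ and $c_i=i$ for $1\le i\le D$, then $\Gamma$ is the folded $(2D+1)$-cube.
\item[\rm(c)] {\rm\cite[Corollary 8.5.3]{BCN}} Polygons, folded cubes and Odd graphs
are $Q$-polynomial.
\end{enumerate}
\end{lemma}

We need two sequences of integer polynomials in a variable $t$, defined by
\[
U_{-1}=-1,\quad U_0=0,\quad U_{j+1}=tU_j-U_{j-1},\qquad P_j=U_j+U_{j+1}.
\]
The $P_j$ obey the same recurrence, with $P_{-1}=-1$ and $P_0=1$. For $j\ge0$, both
$U_{j+1}$ and $P_j$ are monic of degree $j$, and $U_j^2-U_{j-1}U_{j+1}=1$. For real
$t>2$, induction gives $0=U_0<U_1<U_2<\cdots$. For real $t$ with $|t|>2$, it gives
\begin{equation}\label{e:grow}
1=|P_{-1}|=|P_0|<|P_1|<|P_2|<\cdots.
\end{equation}

\section{Setup}

In Sections 3--5, $\theta$ is a $Q$-polynomial eigenvalue of $\Gamma$. We begin with
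the one case of the balanced set condition \cite{Ter95} that we use, and include its
proof.

\begin{lemma}\label{l:bal}
There is a real number $\lambda$ such that, whenever $\dist(y,z)=3$,
\begin{equation}\label{e:bal}
\sum_{u\in\Gamma(y)\cap\Gamma_2(z)}\hat u\;-\sum_{v\in\Gamma_2(y)\cap\Gamma(z)}\hat v
\;=\;\lambda(\hat y-\hat z).
\end{equation}
\end{lemma}

\begin{proof}
Write $A=\sum_i\theta_iE_i$. Choose $Y=\sum_i\alpha_iE_i$ with
$\alpha_i-\alpha_{i+1}=\theta_i\theta_{i+1}(\theta_i-\theta_{i+1})$ for $i<D$. For
each vertex $x$ we have
\[
A^2A^*A-AA^*A^2=YA^*-A^*Y,
\]
since by (\ref{e:tri}) the two sides agree after multiplication by any $E_i$ on the
left and any $E_j$ on the right. Comparing $(y,z)$-entries shows that the two sides
of (\ref{e:bal}) have the same inner product with $\hat x$, if we put
$\lambda=Y_{yz}/\mu$. This number depends only on $\dist(y,z)$, and the vectors
$\hat x$ span the eigenspace.
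\end{proof}

Taking the inner product of (\ref{e:bal}) with $\hat y$ gives
$c_3(\sigma_1-\sigma_2)=\lambda(\sigma_0-\sigma_3)$. In particular $\lambda\ne0$.

\begin{notation}\rm
Put $\sigma_{D+1}=\sigma_D$ and $\delta=\sigma_{D-1}-\sigma_D\ne0$, and define
$\beta$ by
\begin{equation}\label{e:beta}
\beta+1=\frac{c_3}{\lambda}=\frac{\sigma_0-\sigma_3}{\sigma_1-\sigma_2}.
\end{equation}
From now on $U_j$ and $P_j$ are evaluated at $t=\beta$.
\end{notation}

\begin{lemma}\label{l:diff}
We have
\[
\sigma_i-\sigma_{i+1}=\delta U_{D-i}\ \ (0\le i\le D),\qquad
\sigma_{i-1}-\sigma_{i+1}=\delta P_{D-i}\ \ (1\le i\le D).
\]
Consequently $U_1,\dots,U_D$ and $P_0,\dots,P_{D-1}$ are nonzero.
\end{lemma}

\begin{proof}
Fix a vertex $x$ and an integer $i$ with $0\le i\le D-2$. Choose a path of length
three, from $y$ to $z$ say, whose vertices have distances
\[
i,\ i+1,\ i+2,\ \min(i+3,D)
\]
from $x$; for $i=D-2$ this is possible because $a_D\ne0$. Then $\dist(y,z)\ge2$, and
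there is no closed walk of length five, so $\dist(y,z)=3$. Every path of length three
from $y$ to $z$ has the same sequence of distances from $x$. (For $i=D-2$, parity
forces it to use an edge inside $\Gamma_D(x)$.) So the inner product of (\ref{e:bal})
with $\hat x$ reads
$c_3(\sigma_{i+1}-\sigma_{i+2})=\lambda(\sigma_i-\sigma_{i+3})$, that is,
\[
\sigma_i-\sigma_{i+1}=\beta(\sigma_{i+1}-\sigma_{i+2})-(\sigma_{i+2}-\sigma_{i+3}).
\]
The first formula follows by downward induction from $i=D$ and $i=D-1$. It implies
the second. The last assertion holds because $\sigma_0,\dots,\sigma_D$ are distinct.
\end{proof}

\section{Parameters}

We now express $k$, $\theta$ and the $c_i$ in terms of $\beta$ and $\mu$.

\begin{lemma}\label{l:par}
For $0\le i\le D-1$,
\begin{equation}\label{e:ci}
c_{i+1}P_{D-i-1}-c_iP_{D-i}=kU_{D-i-1}-\theta U_{D-i}.
\end{equation}
For arbitrary complex $\beta$ and $\theta$, the cases $i=0,1,2$ of (\ref{e:ci}) are
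together equivalent to
\begin{align}
k&=P_{D-1}^2-\mu P_{D-2}U_D,\label{e:k}\\
\theta&=P_{D-2}(P_{D-1}-\mu U_{D-1}),\label{e:th}\\
c_3P_{D-3}&=(\beta+1)(\mu P_{D-2}-P_{D-1}).\label{e:c3}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{e:cos}) and Lemma~\ref{l:diff},
$(k-\theta)\sigma_i=\delta(kU_{D-i}-c_iP_{D-i})$ for $0\le i\le D$. Subtract the case
$i+1$ from the case $i$ and divide by $\delta$ to get (\ref{e:ci}).

Let $r_i$ be the right side of (\ref{e:ci}). The cases $i=0,1$ say that
$r_0=P_{D-1}$ and $r_1=\mu P_{D-2}-P_{D-1}$. As $U_{D-1}^2-U_{D-2}U_D=1$, this linear
system for $k,\theta$ has the unique solution (\ref{e:k}), (\ref{e:th}). Given these
two cases, the case $i=2$ is equivalent to $c_3P_{D-3}=r_0+r_1+r_2$. This is
(\ref{e:c3}), because $r_0+r_2=\beta r_1$.
\end{proof}

\begin{corollary}\label{c:par}
If $D\ge4$, then $\theta\ne0$ and
\begin{align}
\theta P_{D-1}&=b_2P_{D-2},\label{e:b2}\\
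b_3\beta&=\theta+b_2(b_3-1)/\theta,\label{e:am}\\
(c_3-\mu-1)P_{D-3}&=(\mu-\beta)(\beta+2)U_{D-1}.\label{e:gap}
\end{align}
\end{corollary}

\begin{proof}
Adding the cases $i=0,1$ of (\ref{e:ci}) gives (\ref{e:b2}), whence $\theta\ne0$.
Adding the cases $i=1,2$ gives $\theta P_{D-2}=P_{D-1}+b_3P_{D-3}$. Substitute
$P_{D-3}=\beta P_{D-2}-P_{D-1}$, divide by $P_{D-2}$ and use (\ref{e:b2}) to get
(\ref{e:am}). Finally, subtract
$(\mu+1)P_{D-3}=(\mu+1)(\beta P_{D-2}-P_{D-1})$ from (\ref{e:c3}). The right side
becomes $(\mu-\beta)(P_{D-2}+P_{D-1})$, and $P_{D-2}+P_{D-1}=(\beta+2)U_{D-1}$.
\end{proof}

\section{Restrictions}

In this section $D\ge4$. The known graphs arise when $c_3$ is small.

\begin{lemma}\label{l:small}
If $c_3\le\mu+1$, then $\Gamma$ is as in Theorem~\ref{thm:main}(\ref{i:gon}),
(\ref{i:cube}) or (\ref{i:odd}).
\end{lemma}

\begin{proof}
By Lemma~\ref{l:known}(a), $(\mu,c_3)$ is $(1,1)$, $(1,2)$ or $(2,3)$.

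If $\mu=c_3=1$, then (\ref{e:c3}) reduces to $\beta P_{D-1}=P_{D-2}$. So
$\theta=b_2\beta=b_3\beta$ by (\ref{e:b2}), and (\ref{e:am}) gives $b_3=1$. Thus
$k=2$ and $\Gamma$ is the $(2D+1)$-gon.

Otherwise $c_3=\mu+1$, so $\beta=-2$ or $\beta=\mu$ by (\ref{e:gap}). Also
$\beta\ne1$, since $\beta^2-1=U_3\ne0$. This leaves two possibilities.

If $\beta=-2$, then $U_j=(-1)^{j-1}j$ and $P_j=(-1)^j$. Lemma~\ref{l:par} gives
$k=1+\mu D$, $\theta=\mu-k$ and $c_i+c_{i+1}=1+\mu i$. Hence $c_i=\lceil i/2\rceil$
if $\mu=1$, and $c_i=i$ if $\mu=2$.

If $\beta=\mu=2$, then $U_j=j$ and $P_j=2j+1$. Lemma~\ref{l:par} gives $k=2D+1$,
$\theta=2D-3$ and, inductively, $c_i=i$.

In both cases Lemma~\ref{l:known}(b) identifies $\Gamma$.
\end{proof}

Let $L\subset\mathbb R$ be the splitting field of the characteristic polynomial of
$A$. The $\sigma_i$ and the entries of the $E_j$ lie in $L$. By interpolation, so do
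the coefficients of the $q_j$. An automorphism of $L$ permutes the primitive
idempotents. Applying it to $E_j=\sum_iq_j(\sigma_i)A_i$ and to (\ref{e:beta}), we
see that {\em every algebraic conjugate of $\beta$ is the parameter $\beta$ of some
$Q$-polynomial eigenvalue}. So everything proved for $\beta$ holds for its
conjugates.

Note that $\beta$ is an algebraic integer, because (\ref{e:k}) is a monic equation
for it. We will twice use that the conjugates of an algebraic integer cannot all have
modulus strictly between $0$ and $1$, since their product is an integer.

\begin{lemma}\label{l:large}
Suppose $c_3\ge\mu+2$. Then $|\beta|>2$, and $\beta$ has the sign of $\theta$.
Moreover, some conjugate of $\beta$ is less than $-2$.
\end{lemma}

\begin{proof}
Take a vertex $z$ and an edge $xx'$ in $\Gamma_D(z)$. The sets
$\Gamma(z)\cap\Gamma_{D-1}(x)$ and $\Gamma(z)\cap\Gamma_{D-1}(x')$ are disjoint
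because $a_{D-1}=0$. So $k\ge2c_D\ge2c_3$, and $b_3\ge c_3\ge3$. As
$b_2-b_3=c_3-\mu\ge2$, we get
\[
b_2(b_3-1)\ge(b_3+2)(b_3-1)>b_3^2.
\]
Now (\ref{e:am}) shows that $\beta$ has the sign of $\theta$, and that
$b_3|\beta|\ge2\sqrt{b_2(b_3-1)}>2b_3$.

If $\beta>2$, then $U_1,\dots,U_D$ and $\theta$ are positive. So (\ref{e:gap}) gives
$\mu>\beta$, while (\ref{e:th}) gives
\[
\mu U_{D-1}<P_{D-1}=(\beta+1)U_{D-1}-U_{D-2}<(\beta+1)U_{D-1}.
\]
Thus $\beta>2$ implies $0<\mu-\beta<1$. This cannot hold for all conjugates of the
algebraic integer $\mu-\beta$, so some conjugate of $\beta$ is less than $-2$.
\end{proof}

For negative $\theta$ and $\lambda$, a double count produces a local eigenvalue.

\begin{lemma}\label{l:local}
Suppose $k\ge3$, $\theta<0$ and $\lambda<0$. Fix a vertex $x$, and make $\Gamma_2(x)$
into a graph by joining vertices at distance $2$ in $\Gamma$. Then
\[
\eta=-1-P_{D-1}/P_{D-3}
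\]
is an eigenvalue of this graph, and hence an algebraic integer.
\end{lemma}

\begin{proof}
Fix $z\in\Gamma_2(x)$, and write $\equiv$ for congruence modulo the span of $\hat x$
and $\hat z$. Put
\[
C=\Gamma(x)\cap\Gamma(z),\qquad B=\Gamma(x)\setminus C,\qquad
S=\Gamma_2(x)\cap\Gamma_2(z),\qquad T=\sum_{v\in C}\hat v.
\]
For $u\in S$, let $n_u=|C\cap\Gamma(u)|$, so that $0\le n_u\le\mu$. The neighbours of
a vertex of $C$, other than $x$ and $z$, lie in $S$. So $S\ne\emptyset$, and
\begin{equation}\label{e:T}
\theta T\equiv\sum_{u\in S}n_u\hat u,\qquad
\sum_{y\in B}\hat y\equiv-T,\qquad
\sum_{v\in\Gamma(z)\setminus C}\hat v\equiv-T.
\end{equation}

The $b_2$ vertices $y\in B$ are at distance $3$ from $z$, and we add up (\ref{e:bal})
over them. In the first sum of (\ref{e:bal}), only $x$ and vertices $u\in S$ occur,
and $u$ occurs $\mu-n_u$ times. In the second sum, each $v\in C$ occurs $b_2$ times.
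Each $v\in\Gamma(z)\setminus C$ occurs $c_3-\mu$ times, because
$\Gamma(x)\cap\Gamma_2(v)$ has $c_3$ elements and contains $C$. Since
$b_2-(c_3-\mu)=b_3$, we obtain from (\ref{e:T}) that
\[
\sum_{u\in S}(\mu-n_u)\hat u-b_3T\equiv-\lambda T.
\]
Eliminating $T$ by (\ref{e:T}) gives
\[
\sum_{u\in S}g_u\hat u\equiv0,\qquad\text{where}\quad
g_u=(\mu-n_u)+\frac{b_3-\lambda}{-\theta}\,n_u>0.
\]

Set $g_w=0$ for the vertices $w$ of $\Gamma_2(x)$ outside $S\cup\{z\}$. Such vertices
exist, since $D\ge4$ makes $\Gamma_2(x)\cap\Gamma_4(z)$ nonempty. With a suitable
value $g_z$, we now have a nonconstant function $g$ on $\Gamma_2(x)$ such that
$\sum_wg_w\hat w$ is a multiple of $\hat x$. The vector
$\sum_{w\in\Gamma_2(x)}\hat w$ is also a multiple of $\hat x$. So after subtracting a
constant from $g$, we may assume $\sum_wg_w=0$ and $g\ne0$. Then $\sum_wg_w\hat w$ is
orthogonal to $\hat x$ as well, and is therefore zero.

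There is no odd closed walk of length at most $7$, so distinct vertices of
$\Gamma_2(x)$ are at distance $2$ or $4$. Let $F$ be the adjacency matrix of the
graph in the statement, and let $J$ be the all-ones matrix. The Gram matrix of the
vectors $\hat w$ is $\sigma_0I+\sigma_2F+\sigma_4(J-I-F)$. Both it and $J$ annihilate
$g$. Hence, by Lemma~\ref{l:diff},
\[
Fg=-\frac{\sigma_0-\sigma_4}{\sigma_2-\sigma_4}\,g
=-\frac{P_{D-1}+P_{D-3}}{P_{D-3}}\,g=\eta g,
\]
as required.
\end{proof}

\section{Proof}

\begin{proofof}{Theorem~\ref{thm:main}}
Let $\Gamma$ be $Q$-polynomial. If $D=3$, then (\ref{e:k}) and (\ref{e:c3}) are the
formulas of (\ref{i:three}), since $P_0=1$, $P_1=\beta+1$, $P_2=\beta^2+\beta-1$ and
$U_3=\beta^2-1$.

Let $D\ge4$. By Lemma~\ref{l:small}, it suffices to rule out $c_3\ge\mu+2$. In that
case $k\ge3$, and Lemma~\ref{l:large} lets us choose the $Q$-polynomial eigenvalue
$\theta$ with $\beta<-2$. Then $\theta<0$ and $\lambda=c_3/(\beta+1)<0$. The
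recurrence gives $P_{D-1}+P_{D-5}=(\beta^2-2)P_{D-3}$, so by Lemma~\ref{l:local}
\[
\frac{P_{D-5}}{P_{D-3}}=\eta+\beta^2-1
\]
is an algebraic integer. But every conjugate of $\beta$ is real and of modulus
greater than $2$, by Lemma~\ref{l:large}. By (\ref{e:grow}), every conjugate of
$P_{D-5}/P_{D-3}$ then has modulus strictly between $0$ and $1$. This is impossible.

\medskip
For the converse, Lemma~\ref{l:known}(c) covers (\ref{i:gon})--(\ref{i:odd}). So
assume (\ref{i:three}), and define $\theta$ by (\ref{e:th}). Then (\ref{e:ci}) holds
for $i=0,1,2$, by the equivalence in Lemma~\ref{l:par}. Put
\[
s_i=kU_{3-i}-c_iP_{3-i}=b_iU_{3-i}-c_iU_{4-i}\qquad(0\le i\le3).
\]
Equation (\ref{e:ci}) says that $s_i-s_{i+1}=(k-\theta)U_{3-i}$ for $i=0,1,2$. Hence
the $s_i$ solve (\ref{e:cos}). As $s_3=-c_3\ne0$, the number $\theta$ is an
eigenvalue with cosines $\sigma_i=s_i/s_0$. The sum $\sum_ik_is_i$ telescopes to
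zero, so the $s_i$ are not all equal, and $\theta\ne k$.

Each difference $s_i-s_j$ with $i<j$ is $k-\theta$ times one of
\[
1,\quad \beta,\quad \beta+1,\quad \beta^2-1,\quad \beta(\beta+1),\quad
\beta^2+\beta-1.
\]
None of these vanishes. Indeed, by (\ref{i:three}), $\beta^2=1$ would give $k=1$;
$\beta=0$ would give $k=c_3$ and so $a_3=0$; and $\beta^2+\beta=1$ would give $k=\mu$
and so $b_2=0$. Thus the cosines are distinct, and $\beta$, being a ratio of their
differences, is real.

We finish with the standard quadratic invariant of a three-term recurrence. Put
$\sigma_4=\sigma_3$. As $\sigma_i-\sigma_{i+1}$ is proportional to $U_{3-i}$, the
number $\gamma=\sigma_{i-1}-\beta\sigma_i+\sigma_{i+1}$ is the same for $i=1,2,3$.
Consequently
\[
\rho=\sigma_i^2-\beta\sigma_i\sigma_{i+1}+\sigma_{i+1}^2-\gamma(\sigma_i+\sigma_{i+1})
\]
is the same for $i=0,1,2,3$: consecutive values differ by
$(\sigma_{i-1}-\sigma_{i+1})(\sigma_{i-1}-\beta\sigma_i+\sigma_{i+1}-\gamma)=0$. Fix
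a vertex $x$ and let $f(y)=\sigma_{\dist(x,y)}$, so that $Af=\theta f$. For every
edge $yz$,
\[
f(y)^2-\beta f(y)f(z)+f(z)^2-\gamma\bigl(f(y)+f(z)\bigr)=\rho .
\]
Summing over the neighbours $z$ of $y$ gives
\[
A(f^2)=(\beta\theta-k)f^2+\gamma(k+\theta)f+k\rho .
\]
So the span of $1,f,\dots,f^j$ is $A$-invariant for $j=0,1,2$. For $j=3$ this span
consists of all functions of $\dist(x,\cdot)$, because the cosines are distinct. That
space has a basis of eigenvectors with distinct eigenvalues, namely the $x$-columns of
the four primitive idempotents. Each of the invariant subspaces is therefore spanned
by some of these columns. So we can order the idempotents in such a way that the
$x$-column of $E_j$ is $q_j(f)$, with $q_j$ of degree $j$. This means that
$E_j=\sum_iq_j(\sigma_i)A_i$, so $\Gamma$ is $Q$-polynomial.
\end{proofof}

\end{document}
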